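\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\step}[1]{\par\textbf{#1}: }

\title{$\varepsilon$-Strong Simulation for Singular Stochastic Partial
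Differential Equations via Hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the dynamical $\Phi^4_3$ model $u=\{u(t):t\in[0,1]\}$, a
distribution-valued process which solves a stochastic partial differential
equation only after renormalization. Given a deterministic tolerance $\eps>0$,
we simulate a finitely described process $u_\eps$, coupled with $u$, such that
\[
\sup_{0\le t\le1}\|u_\eps(t)-u(t)\|_{\cC^{-1/2-\kappa}}<\eps
\]
\emph{with probability one}. The tolerance can be lowered afterwards for the
same realization of $u$, and the \emph{expected} work is polynomial in
$1/\eps$. The construction rests on two general results. First, an almost sure
bound on a computable infinite family of Gaussian polynomials of bounded degree
can be sampled, jointly with the Gaussian variables, in expected polynomial
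time. This takes the record-breaker method from L\'evy areas to Wiener chaos of
every order. Second, a locally well-posed evolution equation driven by such
polynomials can be simulated with work polynomial in $1/\eps$ and in the
condition number of its trajectory, which the algorithm does not need to know.
\end{abstract}

\section{Introduction}

Consider the stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:main}
(\partial_t-\Delta+1)u=-u^3+(\mu+\infty)u+\xi,\qquad (t,x)\in[0,1]\times\T^3,
\end{equation}
where $\xi$ is space-time white noise and $\mu\in\R$. This is the dynamical
$\Phi^4_3$ model. Its solution lies in the H\"older--Besov space
$\cC^{-1/2-\kappa}$ for every $\kappa>0$ and is not a function. The symbol
$\infty$ stands for a divergent counterterm, without which the cube has no
meaning. Equations of this kind are called singular. They are solved by two
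descendants of rough path theory, regularity structures \cite{Hairer} and
paracontrolled distributions \cite{GIP,CC}. The solution of \eqref{eq:main}
exists for all time \cite{MW}.

We construct $u$ together with processes $u_\eps$, $\eps\in(0,1)$, which have
the following properties.
\begin{enumerate}
\item[(T1)] $u_\eps$ is piecewise constant in time and is described by
finitely many real numbers.
\item[(T2)] A Monte Carlo procedure outputs these numbers after finitely many
operations.
\item[(T3)] With probability one,
$\sup_{t\in[0,1]}\|u_\eps(t)-u(t)\|_{\cC^{-1/2-\kappa}}<\eps$.
\item[(T4)] Having produced $u_{\eps_1},\dots,u_{\eps_{m-1}}$, the procedure
can produce $u_{\eps_m}$ for any smaller tolerance and the same realization of
$u$.
\item[(T5)] The expected number of operations is $O(\eps^{-C})$ for some
constant $C$.
\end{enumerate}
Properties (T1) to (T4) define \emph{Tolerance-Enforced Simulation} (TES), or
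$\eps$-strong simulation, in the sense of Blanchet, Chen and Dong \cite{BCD}.
To our knowledge, this is the first TES procedure for a singular SPDE.

Let us place this result in the literature. TES for Brownian motion and for
one-dimensional diffusions is developed in \cite{BPR,PJR}. The paper
\cite{BCD} reaches general multidimensional diffusions. Its idea is that the
solution is a continuous function of an \emph{enhanced noise}, namely Brownian
motion with its L\'evy areas, so that it is enough to simulate almost sure
bounds on the enhanced noise. This is done by locating all the ``record
breakers'', the finitely many levels of a multiscale expansion at which a
prescribed threshold is exceeded. The same strategy has been used for
fractional Brownian motion \cite{CDN} and for max-stable fields \cite{LBDM}.
It is also the basis of the first generic exact sampler for multivariate
diffusions \cite{BZ}, whose expected work is infinite. Finite expected work
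for uniformly elliptic diffusions was recently obtained in \cite{BJL}. That
method uses transition densities and is finite dimensional in nature.

For singular SPDEs, approximations are known to converge in probability
\cite{HM,ZZ}, and rates of convergence are an active subject; see \cite{GHS}.
Such results do not give (T3). Even an almost sure rate carries a random
constant that depends on the whole noise. To enforce a tolerance, one must
sample that constant while generating only a finite part of the noise.

Two obstacles stand between the program of \cite{BCD} and equation
\eqref{eq:main}. The first is probabilistic. L\'evy areas are quadratic in the
noise, and \cite{BCD} finds their record breakers by exponential tilting, with
explicit conditional moment generating functions. The enhanced noise of
\eqref{eq:main} contains polynomials of degree five, which have no exponential
moments. We tilt by a high power of the polynomial instead. Expanding that
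power would cost far too much. We observe that the coordinate-by-coordinate
proof of hypercontractivity provides a proposal distribution which is as good,
and whose cost is a \emph{fixed} power of the dimension. The resulting
Theorem \ref{th:chaos} needs only second moment bounds and holds in every
degree.

The second obstacle is analytic. The stability constant supplied by pathwise
solution theory is exponential in a power of the norm of the enhanced noise.
A procedure that relied on it would not satisfy (T5). We therefore certify the
error after the computation, from the linearization along the computed path.
The work then depends on the actual sensitivity of the trajectory
(Theorem \ref{th:flow}). This device comes from the numerical theory of
shadowing \cite{CP}. For \eqref{eq:main}, the sensitivity has moments of all
orders. We prove this with the transformation of Jagannath and Perkowski
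\cite{JP} and with Gaussian isoperimetry, used as in \cite{CLL}. Related bounds
on the linearized equation, at high temperature and in infinite volume, are
obtained by another method in \cite{DHYZ}.

Our concern is what can be done in principle. The exponent in (T5) is large,
we do not evaluate the constants, and the procedures have not been
implemented. The hypotheses of Theorem \ref{th:flow} are modeled on the local
theory of singular SPDEs in general, but we verify them only for
\eqref{eq:main}.

Section \ref{sec:results} states the three main results. Section
\ref{sec:idea} introduces the tilting and the record breakers, and Section
\ref{sec:chaos} uses them to prove Theorem \ref{th:chaos}. Section
\ref{sec:flow} passes from the noise to the solution. Section \ref{sec:phi}
contains the error analysis for \eqref{eq:main}. Two lemmas whose proofs follow
known lines are proved in the appendix.

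\section{Main Results}\label{sec:results}

We count work in the usual exact real model. Arithmetic, comparisons, integer
parts, elementary functions, and uniform or Gaussian draws each cost one
operation. The letter $C$ denotes a deterministic constant which may change
from line to line and never depends on $\eps$, and $x\lesssim y$ means
$x\le Cy$. An algorithm may contain finitely many such constants. We write
$\|\cdot\|_p$, $p<\infty$, for the $L^p$ norm of a random variable and
$\|\cdot\|_\infty$ for the supremum norm of a function.

\subsection{Gaussian polynomials}

Let $g=(g_1,g_2,\dots)$ be independent $N(0,1)$ variables. A polynomial in $g$
is stored through its coefficients in the orthonormal Hermite basis
$(\mathsf H_\alpha)$.

\begin{definition}\label{def:adm}
A sequence $(\cP_j)_{j\ge1}$ of sets of polynomials is \emph{admissible} if
there are integers $q$ and $C$ with the following properties. Each
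$P\in\cP_j$ has degree at most $q$, depends only on the first $n_j=2^{Cj}$
variables, and satisfies $\|P\|_2\le C$. For $r\ge1$ one can compute, in
$2^{C(j+r)}$ operations, a list of polynomials of degree at most $q$ in these
variables such that every $P\in\cP_j$ is within $L^2$ distance $2^{-r}$ of the
list.
\end{definition}

Given $(\cP_j)$ and $\delta>0$, we call an integer $B\ge2$ \emph{valid} if
\begin{equation}\label{eq:valid}
\sup_{P\in\cP_j}|P(g)|\le B\,2^{\delta j}\qquad\text{for all }j\ge1.
\end{equation}

\begin{theorem}\label{th:chaos}
Let $(\cP_j)$ be admissible and let $\delta>0$. There is a Monte Carlo
procedure which first outputs an integer $K$ and then outputs $g_1,g_2,\dots$
in turn, such that the $g_i$ are independent $N(0,1)$ variables and $K$ is
valid with probability one. The total work up to the output of $g_n$ is at most
$\Lambda_0n^C$ for all $n$. The random variables $K$ and $\Lambda_0$ have
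finite moments of all orders.
\end{theorem}

\textbf{Remark:} Suppose that $\Xi^j$ are approximations of an enhanced noise
$\Xi$ in a Banach space, with
$\|\Xi^j-\Xi^{j-1}\|\le2^{-2\delta j}\sup_{P\in\cP_j}|P(g)|$. Then
$\|\Xi-\Xi^j\|\lesssim K2^{-\delta j}$, and Theorem \ref{th:chaos} is a TES
procedure for $\Xi$. The normalized increments of the random walks that
represent the L\'evy areas in \cite{BCD} form an admissible sequence with $q=2$.

\subsection{Evolution equations}

Let $\BB=C(\T^d;\R^m)$ with the supremum norm; the case $d=0$ is allowed. A
\emph{grid function} is an element of $\BB$ which is multilinear on the cells
of a uniform grid. Let $\Phi_{s,t}$, $0\le s\le t\le1$, be maps from open
subsets of $\BB$ to $\BB$, determined by $g$, such that $\Phi_{s,s}$ is the
identity and $\Phi_{t,t'}\circ\Phi_{s,t}=\Phi_{s,t'}$ wherever the left side is
defined. Fix a Lipschitz function $\phi_0$ that can be evaluated pointwise.
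Suppose that $\phi(t)=\Phi_{0,t}(\phi_0)$ is almost surely defined and bounded
on $[0,1]$. We assume local well-posedness with polynomial constants.

\begin{assumption}\label{ass}
There are an admissible sequence, numbers $\delta,\gamma\in(0,1)$ and positive
integers $C_0,C$ such that, almost surely, the following holds for every valid
$B$, with $\tau=B^{-C_0}$.
\begin{enumerate}
\item[\rm(A1)] For $t-s\le\tau$, the map $\Phi_{s,t}$ is defined on
$\{\|f\|_\infty<B\}$, and its first two Fr\'echet derivatives are bounded there
by $B^C$.
\item[\rm(A2)] If $\|f\|_\infty<B$, the $\gamma$-H\"older norm of
$\Phi_{s,s+\tau}(f)$ is at most $B^C$.
\item[\rm(A3)] Given $B$, $s$, $\eta\in(0,1)$ and a grid function $f$ with $n$
nodes and $\|f\|_\infty<B$, one can compute a piecewise constant path of grid
functions within $\eta$ of $t\mapsto\Phi_{s,t}(f)$ on $[s,s+\tau]$. This takes
$(Bn/\eta)^C$ operations and uses only the first $(Bn/\eta)^C$ entries of $g$.
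\end{enumerate}
\end{assumption}

The \emph{condition number} of the trajectory is
\[
\Lambda=2+\sup_{t}\|\phi(t)\|_\infty
+\sup_{s\le t}\|D\Phi_{s,t}(\phi(s))\|_{\BB\to\BB}.
\]
It is almost surely finite, by (A1) and the chain rule.

\begin{theorem}\label{th:flow}
Under Assumption \ref{ass} there is a TES procedure for $\phi$ in the norm
$\sup_t\|\cdot\|_\infty$. Its work at tolerance $\eps$ is at most
$\Lambda_1(\Lambda/\eps)^C$, where $\Lambda_1$ does not depend on $\eps$ and
has finite moments of all orders. The procedure uses no information about
$\Lambda$.
\end{theorem}

\subsection{The dynamical $\Phi^4_3$ model}

Let $\T^3=(\R/2\pi\mathbb Z)^3$, $\cL=\partial_t-\Delta+1$ and
$\jb k^2=1+|k|^2$. The stationary solution of $\cL Z=\xi$ has Fourier
coefficients $\hat Z_k$ with
\[
\E[\hat Z_k(t)\hat Z_l(s)]=\sigma\,1_{\{k+l=0\}}\jb k^{-2}e^{-\jb k^2|t-s|},
\]
where $\sigma>0$ is proportional to the intensity of $\xi$. Let $Z_N$ and
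$\xi_N$ be the projections on the modes $|k|\le N$. Put
\[
a_N=\sum_{|k|\le N}\frac{\sigma}{\jb k^2},\qquad
b_N=\sum_{|k|,|l|\le N}
\frac{2\sigma^2}{\jb k^2\jb l^2(\jb k^2+\jb l^2+\jb{k+l}^2)}.
\]
Fix a trigonometric polynomial $\phi_0$. The solution $u$ of \eqref{eq:main}
is the limit of the solutions of
\[
\cL u_N=-u_N^3+(3a_N-9b_N+\mu)u_N+\xi_N,\qquad u_N(0)=Z_N(0)+\phi_0 .
\]
As in \cite{JP}, the initial condition is the free field plus a smooth
function. A positive coupling constant in front of the cube can be absorbed
into $\sigma$ by rescaling $u$.

\begin{theorem}\label{th:phi}
For all $\sigma>0$, $\mu\in\R$ and $\kappa>0$ there is a procedure satisfying
{\rm(T1)} to {\rm(T5)}. More precisely, its work is at most
$\Lambda_2\,\eps^{-C}$ for all $\eps\in(0,1)$, where $\Lambda_2$ is a random
variable with finite moments of all orders.
\end{theorem}

\section{The main idea of the construction}\label{sec:idea}

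As in \cite{BCD}, we must answer the question ``is there another record
breaker?'' with exactly the right probability. It concerns infinitely many
levels, and the cost of inspecting a level grows exponentially. We can
therefore afford to inspect a distant level only very rarely. When we do, we
must compensate by sampling from a law under which a record is far more likely
than it really is.

\subsection{Polynomial tilting}

For $Q=\sum_\alpha c_\alpha\mathsf H_\alpha$ and an integer $p\ge1$, put
$|Q|_p^2=\sum_\alpha(2p-1)^{|\alpha|}c_\alpha^2$. Nelson's hypercontractive
inequality \cite[Chapter 5]{Janson} states that $\|Q\|_{2p}\le|Q|_p$. If $Q$
has degree at most $q$, the case $p=2$ and H\"older's inequality give
$\|Q\|_2\le3^q\|Q\|_1$. Hence
\begin{equation}\label{eq:hyper}
\|Q\|_{2p}\le|Q|_p\le(2p)^{q/2}3^q\|Q\|_1 .
\end{equation}

\begin{lemma}\label{lm:tilt}
Let $Q\ge1$ be a polynomial of degree at most $q$ in $n$ variables, and let
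$p\ge1$ be an integer. There is a probability density $\rho$ with respect to
the standard Gaussian law on $\R^n$ such that
\[
\rho(y)\ge\big(Q(y)/|Q|_p\big)^{2p}\qquad\text{for all }y.
\]
One can sample $y$ from this law and evaluate $\rho(y)$ with work whose $L^s$
norm is at most $C_sC^pn^C$ for every $s$. Here $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Put $N_k=|Q(y_1,\dots,y_k,\cdot)|_p>0$, so that $N_0=|Q|_p$ and $N_n=Q(y)$.
Given $y_1,\dots,y_k$, expand
$Q(y_1,\dots,y_k,x,\cdot)=\sum_\alpha c_\alpha(x)\mathsf H_\alpha$ in the last
$n-k-1$ variables. Then
$N_{k+1}(x)^2=\sum_\alpha(2p-1)^{|\alpha|}c_\alpha(x)^2$. For $x$ standard
Gaussian, the triangle inequality in $L^p$ and Nelson's inequality in one
variable give
\[
\|N_{k+1}^2\|_p\le\sum_\alpha(2p-1)^{|\alpha|}\|c_\alpha\|_{2p}^2
\le\sum_\alpha(2p-1)^{|\alpha|}|c_\alpha|_p^2=N_k^2 .
\]
Thus $f_k(x)=(N_{k+1}(x)/N_k)^{2p}$ is a positive polynomial in one variable,
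of degree at most $2pq$, whose Gaussian mean $m_k$ is computable and at most
one. Draw $y_{k+1}$ from the density $f_k/m_k$ with respect to $N(0,1)$. The
joint density is
\[
\rho(y)=\prod_kf_k(y_{k+1})/m_k\ge(N_n/N_0)^{2p}.
\]

The polynomial $f_k/m_k$ has $L^2$ norm at most $3^{2pq}$. By Cram\'er's
inequality $|\mathsf H_i(x)|\le2e^{x^2/4}$, it is at most $C^pe^{x^2/4}$. So
$y_{k+1}$ can be drawn by rejection from $N(0,2)$, with a geometric number of
trials of mean $O(C^p)$. Updating the coefficients of $Q$ costs $O(n^C)$ per
coordinate.
\end{proof}

\subsection{Record breakers}

Fix an integer $c\ge1$, and let $\cF_l$ be generated by the first $2^{cl}$
variables, $l\ge0$. We refer to $l$ as the level. We shall summarize the whole
family $(\cP_j)$ by one polynomial $Q_l$ per level, with the following
properties.
\begin{enumerate}
\item[C1.] $Q_l\ge1$ is $\cF_l$-measurable, has degree at most $\bar q$, and
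can be computed in $2^{C(l+1)}$ operations.
\item[C2.] $\E[Q_{l'}\mid\cF_l]\le\lambda Q_l$ for all $l'>l$, where $\lambda$
is a constant.
\end{enumerate}
Choose $A\ge2$, depending only on $\bar q$ and $\lambda$, such that
$(2i)^{\bar q/2}3^{\bar q}\lambda\le(A/2)^i$ for all $i\ge1$. Let $x$ be any
value of the first $2^{cl}$ variables. By \eqref{eq:hyper} and C2,
\begin{equation}\label{eq:cond}
|Q_{l+i}(x,\cdot)|_i\le(A/2)^iQ_l(x).
\end{equation}
Put $M_l=\max_{k\le l}A^{-k}Q_k$. We say that level $l\ge1$ is a \emph{record
breaker} if $M_l>M_{l-1}$. In that case $Q_l>A^lQ_0$. Markov's inequality with
exponent $2l$ and \eqref{eq:cond} then give
\begin{equation}\label{eq:rare}
\PP(l\text{ is a record breaker})\le4^{-l^2}.
\end{equation}
So there are finitely many record breakers, and $M_\infty=\sup_lM_l$ is known
once the last of them has been found.

\section{Tolerance-Enforced Simulation of Bounds on Gaussian
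Polynomials}\label{sec:chaos}

\subsection{Finding all the record breakers}

The next procedure chooses a level at random, tilts, and then accepts or
rejects. This pattern is that of \cite[Section 5.3]{BCD}.

\medskip\noindent\textbf{Procedure A}
\step{Input} A level $l$ and the values $x$ of the first $2^{cl}$ variables.
\step{Step 1} Draw $i\ge1$ with probability $2^{-i}$. With probability
$1-2^i4^{-i^2}$, return ``none''.
\step{Step 2} Apply Lemma \ref{lm:tilt} to $Q_{l+i}(x,\cdot)$ with $p=i$, to
obtain $y$ and $\rho(y)$.
\step{Step 3} If, for the values $(x,y)$, level $l+i$ is the first record
breaker after $l$, return $(l+i,x,y)$ with probability $4^{i^2}/\rho(y)$. In
all other cases return ``none''.

\noindent\textbf{End of Procedure A}

\begin{lemma}\label{lm:A}
For every input, the output of Procedure A has the conditional law, given $x$,
of the next record breaker and the variables up to that level. The output
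``none'' corresponds to there being no further record breaker, and has
probability greater than $1/2$. The work has $L^s$ norm at most $C_s2^{Cl}$,
uniformly in $x$.
\end{lemma}

\begin{proof}
If $l+i$ is a record breaker, then $Q_{l+i}(x,y)>A^iQ_l(x)$. Lemma
\ref{lm:tilt} and \eqref{eq:cond} give $\rho(y)\ge(2^i)^{2i}=4^{i^2}$, so Step
3 is well defined. Step 2 is reached with index $i$ with probability
$4^{-i^2}$. With respect to the Gaussian law of $y$, the output $(l+i,x,y)$
therefore has density
\[
4^{-i^2}\cdot\rho(y)\cdot\frac{4^{i^2}}{\rho(y)}\cdot
1\{l+i\text{ is the first record breaker after }l\}.
\]
This is the claimed law. Its total mass is at most $\sum_i4^{-i^2}<1/2$. Given
$i$, Steps 2 and 3 cost at most $C_s2^{C(l+i)}$ in $L^s$, and
$\sum_i4^{-i^2}2^{Csi}$ is finite for every $s$.
\end{proof}

\noindent\textbf{Algorithm I: Simulate $M_\infty$ jointly with $g$}
\step{Step 1} Draw $g_1$ and set $l=0$.
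\step{Step 2} Run Procedure A. If it returns a record breaker, keep the
returned variables, move to the returned level, and repeat Step 2. If it
returns ``none'', output $M_\infty=M_l$.
\step{Step 3} Whenever more variables are requested, draw the new variables of
level $l+1$ from the standard Gaussian law. Accept them if $l+1$ is not a
record breaker and Procedure A, run at level $l+1$, returns ``none''. Otherwise
discard them and try again. On acceptance, increase $l$ by one.

\noindent\textbf{End of Algorithm I}

\begin{proposition}\label{prop:I}
Under {\rm C1} and {\rm C2}, Algorithm I samples $(M_\infty,g)$ exactly. The
work up to the output of $g_n$ is at most $\Lambda_0n^C$, and $M_\infty$ and
$\Lambda_0$ have all moments.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:A}, Step 2 produces the successive record breakers with the
correct law and stops at the last one. Given its output, the remaining
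variables must be Gaussian conditioned on the absence of further record
breakers. Step 3 is rejection sampling from this conditional law, one level at
a time.

Step 2 calls Procedure A at level $l\ge1$ at most once, and only if $l$ is a
record breaker. By \eqref{eq:rare} and Lemma \ref{lm:A}, its total work $W_*$
has all moments. A trial in Step 3 is accepted with the conditional probability
that there is no record breaker after $l$, which exceeds $1/2$. So the work
$W_l$ of passing from $l$ to $l+1$ satisfies $\|W_l\|_s\le C_s2^{Cl}$. We may
take for $\Lambda_0$ a constant multiple of $W_*+\sum_l2^{-(C+1)l}W_l$.
Finally, $M_\infty\le\sum_lA^{-l}Q_l$, and $\sup_l\|Q_l\|_s<\infty$ by C2 and
\eqref{eq:hyper}.
\end{proof}

\subsection{Construction of $Q_l$ and proof of Theorem \ref{th:chaos}}

Put $\Gamma_{n,q}=(1+n^{-1}\sum_{i\le n}g_i^2)^q$. Its moments are bounded
uniformly in $n$. For $x\in\R^n$ we have
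$\sum_{|\alpha|\le q}\mathsf H_\alpha(x)^2\le C_q(n+|x|^2)^q$. By the
Cauchy--Schwarz inequality, every polynomial $P$ of degree at most $q$
therefore satisfies
\begin{equation}\label{eq:crude}
\big|\E[P\mid g_1,\dots,g_n]\big|\le C_q\,n^q\,\Gamma_{n,q}\|P\|_2 .
\end{equation}
Moreover, for $n'\ge n$,
\begin{equation}\label{eq:gamma}
\E[\Gamma_{n',q}\mid g_1,\dots,g_n]\le C_q\Gamma_{n,q},
\end{equation}
because $1+(|x|^2+|y|^2)/n'\le(1+|x|^2/n)(1+|y|^2/n')$.

\begin{proof}[Proof of Theorem \ref{th:chaos}]
We first replace each $\cP_j$ by a single nonnegative polynomial. Compute the
list of Definition \ref{def:adm} with $2^{-r}=n_j^{-q}$. Discard its members of
$L^2$ norm greater than $C+1$, and add $\Gamma_{n_j,q}$. The resulting list
$\cP_j'$ has at most $2^{C_1j}$ members, all of bounded $L^2$ norm. By
\eqref{eq:crude},
\[
\sup_{P\in\cP_j}|P(g)|\lesssim\max_{P\in\cP_j'}|P(g)| .
\]
Fix an integer $p\ge(C_1+2)/(2\delta)$ and put
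$V_j=2^{-C_1j}\sum_{P\in\cP_j'}P^{2p}$. This polynomial has degree at most
$q_1=4pq$, can be computed in $2^{Cj}$ operations, and satisfies
$\|V_j\|_2\lesssim1$ by \eqref{eq:hyper}.

Let $c$ be chosen below, and write $\Gamma_l=\Gamma_{2^{cl},q_1}$. By
\eqref{eq:crude} there is $C_2$, depending on $c$, such that
$\sum_{j>C_2(l+1)}2^{-j}\E[V_j\mid\cF_l]\le\Gamma_l$ for all $l$. Define
\[
Q_l=\Gamma_l+\sum_{j\le C_2(l+1)}2^{-j}\E[V_j\mid\cF_l]
\ \ge\ \sum_{j\ge1}2^{-j}\E[V_j\mid\cF_l].
\]
Conditional expectations are computed by deleting Hermite coefficients, so C1
holds with $\bar q=2q_1$. By \eqref{eq:gamma}, for $l'>l$,
\[
\E[Q_{l'}\mid\cF_l]\le C_{q_1}\Gamma_l+\sum_{j\ge1}2^{-j}\E[V_j\mid\cF_l]
\le(C_{q_1}+1)Q_l .
\]
Thus C2 holds, and $A$ does not depend on $c$.

Now take $c\ge C\log_2A$, with $C$ as in Definition \ref{def:adm}. For
$l=\lceil j/\log_2A\rceil$, the polynomial $V_j$ is $\cF_l$-measurable and
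$A^l\le A2^j$. Hence $V_j\le2^jQ_l\le A4^jM_\infty$, and
\[
\max_{P\in\cP_j'}|P(g)|\le\big(A\,2^{(C_1+2)j}M_\infty\big)^{1/(2p)}
\le AM_\infty2^{\delta j}.
\]
So $K=\lceil CM_\infty\rceil$ is valid for a suitable $C$, and Proposition
\ref{prop:I} completes the proof.
\end{proof}

\section{Tolerance-Enforced Simulation of the Solution and Proof of Theorem
\ref{th:flow}}\label{sec:flow}

The following elementary estimate is used twice, first along the computed path
and then along the true one.

\begin{lemma}\label{lm:shadow}
Let $D_0,\dots,D_{n-1}$ be linear maps on a normed space, and let $J\ge1$ bound
the norms of all products $D_k\cdots D_i$, $i\le k$. Let $L\ge1$ and $a>0$
satisfy $9J^2n^2La\le1$. Suppose that $\|e_0\|\le a$, and that
\[
\|e_{k+1}-D_ke_k\|\le a+L\|e_k\|^2
\]
whenever $\|e_0\|,\dots,\|e_k\|\le1/3$. Then $\|e_k\|\le3Jna\le1/3$ for all
$k\le n$.
\end{lemma}

\begin{proof}
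If the conclusion holds up to $k$, then $L\|e_i\|^2\le a$ for $i\le k$.
Variation of constants gives $\|e_{k+1}\|\le J(a+2na)\le3Jna$.
\end{proof}

Let $B$ be valid and $\eta\in(0,1)$. Put $n=1/\tau$, $t_k=k\tau$ and
$\Phi_k=\Phi_{t_k,t_{k+1}}$, and let $L=B^C$ be the bound in (A1). By (A2),
there is a grid with at most $(B/\eta)^C$ nodes whose interpolation operator
$\Pi$ satisfies
\begin{equation}\label{eq:grid}
\|(1-\Pi)\phi_0\|_\infty\le\eta,\qquad
\|(1-\Pi)\Phi_k(f)\|_\infty\le\eta\quad\text{for }\|f\|_\infty<B .
\end{equation}
Let $\cG$ be the range of $\Pi$. The operator $\Pi$ has norm one. On $\cG$ the
supremum norm is the maximum over the nodes, so operator norms on $\cG$ can be
computed exactly.

\medskip\noindent\textbf{Procedure B}
\step{Input} A valid $B$, and $\eta,\eps\in(0,1)$.
\step{Step 1} Set $x_0=\Pi\phi_0$. For $k=0,\dots,n-1$, report failure if
$\|x_k\|_\infty>B-2$, and otherwise compute $x_{k+1}\in\cG$ within $\eta$ of
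$\Pi\Phi_k(x_k)$.
\step{Step 2} Compute matrices $\hat D_k$ within $\eta$, in operator norm, of
the restriction of $\Pi D\Phi_k(x_k)$ to $\cG$.
\step{Step 3} Compute
$\hat J=\max\{1,\max_{i\le k}\|\hat D_k\cdots\hat D_i\|\}$. Report failure if
$27\hat J^2n^2L^2\eta>\eps$.
\step{Step 4} On each interval $[t_k,t_{k+1}]$, output the $\eta$-approximation
of $\Phi_{t_k,t}(x_k)$ given by (A3).

\noindent\textbf{End of Procedure B}\medskip

Step 2 is done column by column with difference quotients. If $\cG$ has
dimension $d_\cG$, increments $h=\eta/(2Ld_\cG)$ and evaluations of accuracy
$h\eta/(4d_\cG)$ are enough. So Procedure B takes $(B/\eta)^C$ operations, and
uses at most the first $(B/\eta)^C$ entries of $g$.

\begin{lemma}\label{lm:sound}
If Procedure B does not fail, its output is at distance less than $\eps$ from
$\phi$, uniformly on $[0,1]$.
\end{lemma}

\begin{proof}
Put $y_k=\Pi\phi(t_k)$ and $e_k=y_k-x_k$, so that $e_0=0$. Suppose that
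$\|e_i\|_\infty\le1/3$ for $i\le k$. By \eqref{eq:grid} and induction on
$i\le k$, we have $\|\phi(t_i)-y_i\|_\infty\le\eta$ and
$\|\phi(t_i)\|_\infty<B$. Therefore
$\|y_{k+1}-\Pi\Phi_k(y_k)\|_\infty\le L\eta$. Taylor's formula at $x_k$ and the
accuracy of Steps 1 and 2 now give
\[
\|e_{k+1}-\hat D_ke_k\|_\infty\le3L\eta+L\|e_k\|_\infty^2 .
\]
Because of the test in Step 3, Lemma \ref{lm:shadow} applies with $a=3L\eta$.
It gives $\|\phi(t_k)-x_k\|_\infty\le10\hat JnL\eta$. By (A1), the error of the
output is at most $\eta+10\hat JnL^2\eta<\eps$.
\end{proof}

\begin{lemma}\label{lm:stop}
There is $C$ such that Procedure B does not fail if $B\ge2\Lambda$ and
$\eta\le\eps B^{-C}$.
\end{lemma}

\begin{proof}
This time put $e_k=x_k-\phi(t_k)\in\BB$ and $D_k=D\Phi_k(\phi(t_k))$. Products
of the $D_k$ are bounded by $\Lambda$, and $\|\phi(t)\|_\infty\le B-4$. By
\eqref{eq:grid}, Lemma \ref{lm:shadow} applies with $a=2\eta$. Hence
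$\|e_k\|_\infty\le6\Lambda n\eta\le1/3$, and Step 1 does not fail.

The map $(1-\Pi)\Phi_k$ is bounded by $\eta$, and its second derivative by
$2L$. A difference quotient with increment $\sqrt\eta$ shows that
$\|(1-\Pi)D\Phi_k(x_k)\|\le3L\sqrt\eta$. For $f\in\cG$ we obtain
\[
\|\hat D_kf-D_kf\|_\infty\le\theta\|f\|_\infty,\qquad
\theta=\eta+3L\sqrt\eta+6L\Lambda n\eta .
\]
Variation of constants gives $\hat J\le\Lambda+n\Lambda\theta\hat J$. If $C$ is
large, then $n\Lambda\theta\le1/2$. So $\hat J\le2\Lambda\le B$, and the test
in Step 3 is passed.
\end{proof}

\noindent\textbf{Algorithm II: Simulate $\phi$ with tolerance $\eps$}
\step{Step 1} Obtain $K$ from Theorem \ref{th:chaos}. From now on, generate and
store the entries of $g$ as they are needed.
\step{Step 2} For $i=1,2,\dots$, run Procedure B with $\eta=2^{-i}$ and each of
$B=K,2K,4K,\dots,2^iK$. Stop at the first run that does not fail, and return
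its output.

\noindent\textbf{End of Algorithm II}

\begin{proof}[Proof of Theorem \ref{th:flow}]
Every $B$ in Step 2 is valid, so the output is correct by Lemma
\ref{lm:sound}. Some number of the form $2^kK$, $k\ge0$, lies in
$[2\Lambda,K+4\Lambda]$. By Lemma \ref{lm:stop}, the algorithm stops at an
index with $2^i\le(K\Lambda)^C/\eps$. It then has used $(K\Lambda/\eps)^C$
operations and entries of $g$, and the work bound follows from Theorem
\ref{th:chaos}. For (T4), repeat Step 2 with the new tolerance, keeping $K$ and
$g$.
\end{proof}

\section{The $\Phi^4_3$ Equation, Error Analysis, and the Proof of Theorem
\ref{th:phi}}\label{sec:phi}

We verify Assumption \ref{ass} for $\phi=u-Z$, and then bound the moments of
$\Lambda$. We may assume that $\kappa\le1/100$. Let $\Delta_i$ be the
Littlewood--Paley blocks, let
$\|f\|_{\cC^\alpha}=\sup_i2^{i\alpha}\|\Delta_if\|_\infty$, and write Bony's
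decomposition as $fh=f\prec h+f\circ h+h\prec f$; see \cite{BCDbook,GIP}.

\subsection{The enhanced noise}

A \emph{smooth datum} consists of numbers $a,b$ and functions $Z,H,Y$ on
$[-1,1]\times\T^3$ such that
\[
\cL H=W:=Z^2-a,\qquad \cL Y=Z^3-3aZ .
\]
The functions are required to be continuous in $t$, and trigonometric
polynomials of bounded degree in $x$. The enhanced noise of the datum is
\[
\Xi=\big(Z,\ W,\ H,\ Y,\ Y\circ Z,\ H\circ W-b,\
\nabla H\circ\nabla H-b,\ Y\circ W-3bZ\big).
\]
To these components we attach the exponents
$\alpha=-\frac12,-1,1,\frac12,0,0,0,-\frac12$. The norm $\|\Xi\|$ is the sum of
their norms in $C([-1,1];\cC^{\alpha-\kappa})$ and of
$\sup_{s\ne t}\|Y(t)-Y(s)\|_\infty/|t-s|^{1/8}$.

Let $N=2^j$. We write $\Xi_N$ for the enhanced noise of $Z_N,a_N,b_N$, with $H$
and $Y$ stationary. To obtain a version that depends on finitely many
variables, fix a large integer $m_0$. Let $Z^j$ be the piecewise linear
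interpolation in time of $Z_N$ on $N^{-m_0}\mathbb Z\cap[-N,1]$. Let $\Xi^j$ be
the enhanced noise of $Z^j,a_N,b_N$, with $H$ and $Y$ started from zero at time
$-N$. Put $\Xi^0=0$.

\begin{lemma}\label{lm:noise}
For suitable $m_0$ and $\delta>0$, there are independent $N(0,1)$ variables $g$
which generate $Z$, and an admissible sequence $(\cP_j)$, such that
\[
\|\Xi^j-\Xi^{j-1}\|\lesssim2^{-2\delta j}\sup_{P\in\cP_j}|P(g)|,\qquad
\E\|\Xi^j-\Xi_{2^j}\|^2\lesssim4^{-j}.
\]
The function $Z^j$ can be computed in $2^{Cj}$ operations from the first
$2^{Cj}$ entries of $g$.
\end{lemma}

The proof is in the appendix. It follows that $\Xi^j$ and $\Xi_{2^j}$ converge
almost surely to a common limit $\Xi^\infty$. For every valid $B$,
\begin{equation}\label{eq:cert}
\|\Xi^j\|\lesssim B,\qquad\|\Xi^j-\Xi^\infty\|\lesssim B2^{-\delta j}.
\end{equation}

\subsection{Local theory with polynomial constants}

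For a smooth datum and a forcing term $r$, consider the classical equation
\begin{equation}\label{eq:phi}
\cL\phi=-(Z+\phi)^3+(3a-9b+\mu)(Z+\phi)+r .
\end{equation}
For $\Xi_N$ and $r=0$ it is the equation of $u_N-Z_N$. Fix $R\ge2$. We say that
a function of a smooth datum with $\|\Xi\|\le R$ is \emph{controlled} in
$\cC^\alpha$ if, in the norm $\sup_{t\in[0,1]}\|\cdot\|_{\cC^\alpha}$, it is
bounded by $R^C$ and is $R^C$-Lipschitz in $\Xi$.

The next lemma is the transformation of \cite{JP} with one change. We
exponentiate only the high frequencies of $H$, which makes all the bounds
polynomial in $R$. The proof is in the appendix.

\begin{lemma}\label{lm:normal}
There are functions $E,S,\beta,A_0,A_1,A_2$, with $e^{-3}\le E\le e^3$, such
that $\phi$ solves \eqref{eq:phi} on a subinterval of $[0,1]$ if and only if
$v=E\phi+S$ solves
\begin{equation}\label{eq:v}
(\partial_t-\Delta)v=\beta\cdot\nabla v-E^{-2}v^3+A_2v^2+A_1v+A_0+Er .
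\end{equation}
Here $E^{\pm1}$ are controlled in $\cC^{3/4}$, $S$ in $\cC^{1/3}$, $\beta$ in
$\cC^{-\kappa}$, and the $A_i$ in $\cC^{-3/5}$.
\end{lemma}

On an interval $[s,s+\tau]\subset[0,1]$ put
\[
\tn y=\sup_t\big(\|y(t)\|_\infty+(t-s)^{5/8}\|y(t)\|_{\cC^{5/4}}\big),\qquad
\cI F(t)=\int_s^te^{(t-t')\Delta}F(t')\,dt' .
\]
We have $\tn{yy'}\lesssim\tn y\,\tn{y'}$ and
$\tn{e^{(\cdot-s)\Delta}f}\lesssim\|f\|_\infty$. By interpolation,
$\|y(t)\|_{\cC^{2/3}}\lesssim(t-s)^{-1/3}\tn y$. Multiplication is continuous
from $\cC^{-\kappa}\times\cC^{1/4}$ to $\cC^{-\kappa}$ and from
$\cC^{-3/5}\times\cC^{2/3}$ to $\cC^{-3/5}$. The smoothing of the heat
semigroup then gives
\begin{equation}\label{eq:duhamel}
\begin{aligned}
\tn{\cI(\beta\cdot\nabla y)}&\le R^C\tau^{1/3}\tn y,\qquad&
\tn{\cI(A_iy)}&\le R^C\tau^{11/30}\tn y,\\
\tn{\cI A_i}&\le R^C\tau^{7/10},&
\tn{\cI F}&\lesssim\tau\|F\|_\infty .
\end{aligned}
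\end{equation}

\begin{lemma}\label{lm:local}
There is $C_0$ with the following property. Let $\tau\le R^{-C_0}$,
$\|\Xi\|\le R$, $\|f\|_\infty\le R$ and $\|r\|_\infty\le1$, and let $\phi$
solve \eqref{eq:phi} on $[s,s+\tau]$ with $\phi(s)=f\in\BB$. Then:
\begin{enumerate}
\item[\rm(a)] in the supremum norm, $\phi$ is bounded by $R^C$ and is
$R^C$-Lipschitz in $(\Xi,f,r)$;
\item[\rm(b)] the first two derivatives of $f\mapsto\phi(t)\in\BB$ are bounded
by $R^C$;
\item[\rm(c)] the map $f\mapsto\phi(s+\tau)\in\cC^{1/3}$ and its derivative are
bounded by $R^C/\tau$.
\end{enumerate}
The solution map and these bounds extend to limits of smooth data.
\end{lemma}

\begin{proof}
The mild form of \eqref{eq:v} is $v=e^{(\cdot-s)\Delta}(E(s)f+S(s))+\cN(v)$.
The first term has norm at most $R^C$. By \eqref{eq:duhamel}, $\cN$ is a cubic
polynomial map whose coefficients have norm at most $R^C\tau^{1/3}$ and are
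$R^C$-Lipschitz in $(\Xi,r)$. These constants do not depend on $C_0$. For $C_0$
large, $\cN$, $D\cN$ and $D^2\cN$ are bounded by $1/2$ on the ball of radius
$R^C+1$. The contraction principle and the implicit function theorem give (a)
and (b) for $v$ in the norm $\tn\cdot$. Since $\phi=E^{-1}(v-S)$, all three
statements follow. Controlled functions extend to limits of smooth data, and
the same argument applies there.
\end{proof}

Stronger forms of the next bound are known \cite{MW}. The form we need has a
short proof.

\begin{lemma}\label{lm:apriori}
For a smooth datum with $\|\Xi\|\le R$ and $r=0$, we have
$\|\phi(t)\|_\infty\le R^C+C\|\phi(s)\|_\infty$ for $0\le s\le t\le1$.
\end{lemma}

\begin{proof}
Start \eqref{eq:v} at time $s$ from a large constant $c$, and write $v=c+y$ on
an interval of length $\tau\le c^{-3}$. Then $y=-c^3\cI(E^{-2})+\cN_c(y)$, and
the first term has norm $O(1)$. We have $c^2\tau^{7/10}\le c^{-1/10}$ and
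$c\,\tau^{11/30}\le c^{-1/10}$. So by \eqref{eq:duhamel}, on a ball of fixed
radius, both the size and the Lipschitz constant of $\cN_c$ are at most
$R^Cc^{-1/10}$. For $c\ge R^{C'}$ with $C'$ large, the contraction principle
gives
\[
y(t)\le-e^{-6}c^3(t-s)+e^{-6}.
\]
Thus $v\le c+1$ throughout, and $v\le c$ at time $s+c^{-3}$. The coefficients
are smooth in $x$, so the comparison principle applies. By iteration, a
solution that starts below $c$ stays below $c+1$. The function $-v$ solves an
equation of the same form, which gives the lower bound.
\end{proof}

By Lemmas \ref{lm:local}(a) and \ref{lm:apriori}, the flows of \eqref{eq:phi}
with $r=0$, driven by $\Xi^j$ or by $\Xi_{2^j}$, converge almost surely to one
flow $\Phi_{s,t}$ on $\BB=C(\T^3)$. The convergence is uniform in $s,t$ and on
bounded subsets of $\BB$. By Lemma \ref{lm:local}(b), the first derivatives
converge as well. In particular $u=Z+\phi$, with $\phi(t)=\Phi_{0,t}(\phi_0)$.

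\begin{proposition}\label{prop:ass}
The flow $\Phi$ satisfies Assumption \ref{ass}.
\end{proposition}

\begin{proof}
Conditions (A1) and (A2) follow from \eqref{eq:cert} and Lemma \ref{lm:local}
with $R=CB$. For (A3), choose $j$ with $2^j\le(B/\eta)^C$ so large that
replacing $\Xi^\infty$ by $\Xi^j$ changes the solution by at most $\eta/3$.
Write the equation driven by $\Xi^j$ as $(\partial_t-\Delta)\phi=F(t,x,\phi)$.
Let $B'$ be the bound on $\phi$ in Lemma \ref{lm:local}(a). There is
$D=(Bn/\eta)^C$ which bounds the Lipschitz constant of $f$, and also the size
and the Lipschitz constant of $F$ on $\{|\phi|\le B'+1\}$.

Let $\mathfrak F$ be the Fej\'er operator of order $M$. It does not increase
supremum norms or Lipschitz constants, and it approximates a $1$-Lipschitz
function within $O(M^{-1/2})$. Put $s_i=s+i\tau/M$ and define $\psi$ by
\[
\psi(s)=\mathfrak Ff,\qquad
(\partial_t-\Delta)\psi=\mathfrak F\big[F(s_i,\cdot,\psi(s_i))\big]
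\quad\text{on }[s_i,s_{i+1}].
\]
This is a trigonometric polynomial in $x$. Its coefficients can be computed
exactly in $(2^jnM)^C$ operations.

Suppose that $|\psi|\le B'$ up to time $s_i$. By the heat kernel bounds, up to
time $s_{i+1}$ the function $\psi$ is Lipschitz in $x$ and $1/2$-H\"older in
$t$, with constants $O(D)$. If $M$ is a large power of $D$, then $\psi$ solves
\eqref{eq:phi} there with $\|r\|_\infty\le CD^2M^{-1/2}\le1$. Lemma
\ref{lm:local}(a) gives $|\psi|\le B'$ up to time $s_{i+1}$, which closes the
induction. The same lemma shows that $\psi$ is within
$B^CD^2M^{-1/2}\le\eta/3$ of the solution driven by $\Xi^j$. Sampling $\psi$ on
a space-time grid of polynomial size adds an error of at most $\eta/3$.
\end{proof}

\subsection{Moments of the condition number}

\begin{lemma}\label{lm:energy}
Take a smooth datum with $\|\Xi\|\le R$. Let $r\in L^2([0,1]\times\T^3)$ and
$\phi(0)$ be trigonometric polynomials of bounded degree in $x$, and let $\phi$
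solve \eqref{eq:phi} on $[0,1]$. Between any two times, the linearization of
\eqref{eq:phi} along $\phi$ has operator norm on $L^2(\T^3)$ at most
\[
\exp\Big(C_R\big(1+\|\phi(0)\|_{L^2}+\|r\|_{L^2}\big)^{20/11}\Big).
\]
\end{lemma}

\begin{proof}
In this proof constants depend on $R$, and $|\cdot|$ is the norm of
$L^2(\T^3)$. The linearization of \eqref{eq:v} is
\[
(\partial_t-\Delta)w=\beta\cdot\nabla w-3E^{-2}v^2w+2A_2vw+A_1w .
\]
We remove the transport term with a weight. Split $[0,1]$ into intervals of a
small length that depends only on $R$. On each of them solve
$\partial_t\rho+\Delta\rho=\nabla\cdot(\beta\rho)$ backwards, with $\rho=1$ at
the right endpoint. Since
$\|\nabla\cdot(\beta\rho)\|_{\cC^{-1-\kappa}}\lesssim\|\rho\|_{\cC^{3/4}}$ and
$3/4+1+\kappa<2$, the mild formulation gives $1/2\le\rho\le2$ and
$\|\rho\|_{\cC^{3/4}}\lesssim1$. If $(\partial_t-\Delta)y=\beta\cdot\nabla y+F$,
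integration by parts yields
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\int\rho y^2+\int\rho\,\nabla y\cdot\nabla y=\int\rho yF .
\end{equation}
Also $\|\rho A_i\|_{\cC^{-3/5}}\lesssim1$. Since $3/5<5/8$, duality and
interpolation give
\begin{equation}\label{eq:dual}
\pm\int\rho A_if\lesssim\|f\|_{L^1}^{3/8}\|f\|_{W^{1,1}}^{5/8}.
\end{equation}

Take $y=v$ in \eqref{eq:energy}. The cubic term contributes at most
$-c|v^2|^2$, for some $c>0$. By \eqref{eq:dual}, the terms containing $A_2$,
$A_1$, $A_0$ and $r$ are bounded by constant multiples of
\[
|v^2|\,|v|^{3/8}\|v\|_{H^1}^{5/8},\qquad|v|^{11/8}\|v\|_{H^1}^{5/8},\qquad
\|v\|_{H^1},\qquad|r|\,|v| .
\]
We apply Young's and Gronwall's inequalities on each interval and obtain
\begin{equation}\label{eq:grad}
\int_0^1|\nabla v|^2\,dt\lesssim1+|\phi(0)|^2+\int_0^1|r|^2\,dt .
\end{equation}

Now take $y=w$. The term $-3E^{-2}v^2w$ contributes at most $-c|vw|^2$. We have
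$\|vw^2\|_{L^1}\le|vw|\,|w|$. By Ladyzhenskaya's inequality
$\|w\|_{L^4}^2\lesssim|w|^{1/2}\|w\|_{H^1}^{3/2}$, we also have
\[
\|vw^2\|_{W^{1,1}}\lesssim|vw|\,\|w\|_{H^1}
+|\nabla v|\,|w|^{1/2}\|w\|_{H^1}^{3/2}.
\]
So by \eqref{eq:dual} the $A_2$ term is at most a constant times
\[
|vw|\,\|w\|_{H^1}^{5/8}|w|^{3/8}
+|vw|^{3/8}\|w\|_{H^1}^{15/16}|\nabla v|^{5/8}|w|^{11/16}.
\]
We use Young's inequality, with exponents $16/3$, $32/15$ and $32/11$ for the
second product, to absorb $|vw|^2$ and $|\nabla w|^2$. The $A_1$ term is
treated as before. This leaves
\[
\frac d{dt}\int\rho w^2\lesssim\big(1+|\nabla v|^{20/11}\big)\int\rho w^2 .
\]
The lemma follows from Gronwall's inequality, H\"older's inequality in time,
\eqref{eq:grad} and the bounds on $E$.
\end{proof}

\begin{proposition}\label{prop:moments}
The condition number $\Lambda$ has finite moments of all orders.
\end{proposition}

\begin{proof}
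For $N=2^j$, let $J_N$ be the supremum over $s\le t$ of the $L^2$ operator norm
of the linearized flow along $u_N-Z_N$. It is a function of the path $Z_N$.
Choose a deterministic $R$ such that the events
$\mathcal A_N=\{\|\Xi_N\|\le R\}$ all have probability at least $1/2$. The
Cameron--Martin space of $Z_N$ consists of the paths
$k(t)=\int_{-\infty}^te^{(t-s)(\Delta-1)}h(s)\,ds$, where
$h\in L^2(\R\times\T^3)$ contains only modes of size at most $N$. The
Cameron--Martin norm is a fixed multiple of $\|h\|_{L^2}$. By Borell's
isoperimetric inequality \cite{Borell}, outside an event of probability
$e^{-x^2/2}$ we can write $Z_N=Z'+k$, with $Z'\in\mathcal A_N$ and
$\|h\|_{L^2}\lesssim x$.

The function $u_N-Z'$ solves \eqref{eq:phi} for the datum of $Z'$, with forcing
$h$ and initial value $\phi_0+k(0)$. Moreover $\|k(0)\|_{L^2}\lesssim x$. The
linearized equation depends only on $u_N$, so it is unchanged. By Lemma
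\ref{lm:energy},
\[
\PP\big(J_N>\exp(C(1+x)^{20/11})\big)\le e^{-x^2/2},\qquad x\ge0 .
\]
Since $20/11<2$, all moments of $J_N$ are bounded uniformly in $N$. By Fatou's
lemma, $J=\liminf_NJ_N\ge1$ has all moments.

It remains to pass to the supremum norm. By \eqref{eq:cert} and Lemma
\ref{lm:apriori}, $\|\Xi^\infty\|$ and $\sup_t\|\phi(t)\|_\infty$ are at most
$K^C$. So Lemma \ref{lm:local} applies along $\phi$ with some $\tau=K^{-C}$.
Let $\|f\|_\infty\le1$, $w(t)=D\Phi_{s,t}(\phi(s))f$ and
$m=\sup_t\|w(t)\|_\infty<\infty$. For $t\le s+\tau$ we have
$\|w(t)\|_\infty\le K^C$. For $t\ge s+\tau$ we have
$\|w(t)\|_{\cC^{1/3}}\le K^Cm$ and $\|w(t)\|_{L^2}\lesssim J$. The
interpolation inequality
$\|w\|_\infty\lesssim\|w\|_{L^2}^{2/11}\|w\|_{\cC^{1/3}}^{9/11}$ gives
$m\le K^C(1+J^{2/11}m^{9/11})$. Hence $m\le K^CJ$, and $\Lambda\le K^CJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:phi}]
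By Proposition \ref{prop:ass} and Theorem \ref{th:flow}, Algorithm II
approximates $\phi$ in the supremum norm, and hence in $\cC^{-1/2-\kappa}$,
with error less than $\eps/3$. Its work is at most
$\Lambda_1(\Lambda/\eps)^C$. By \eqref{eq:cert}, we can choose $j$ with
$2^j\le(K/\eps)^C$ such that $Z^j$ is within $\eps/3$ of $Z$. The function
$Z^j$ is Lipschitz in time with constant at most $K2^{Cj}$. Freezing it on a
time grid of polynomial size adds an error of at most $\eps/3$. Let $u_\eps$ be
the sum of the two approximations. Then (T1) to (T4) hold, and the bound on the
work follows from Proposition \ref{prop:moments} and H\"older's inequality.
\end{proof}

\appendix
\section{Proofs of results in Section \ref{sec:phi}}

\begin{proof}[Proof of Lemma \ref{lm:noise}]
Up to a constant factor, $\|\Xi\|$ is the supremum of $|\ell(\Xi)|$ over two
kinds of linear functionals $\ell$. The first kind is
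$2^{i(\alpha-\kappa)}\Delta_iX(t,x)$, where $X$ is a component with exponent
$\alpha$. The second is $(Y(t,x)-Y(s,x))/|t-s|^{1/8}$.

\emph{Step 1: the spatial cutoff.} We show that, for some small $\nu>0$,
\begin{equation}\label{eq:rate}
\sup_\ell\|\ell(\Xi_{2N}-\Xi_N)\|_2\lesssim N^{-\nu}.
\end{equation}
The computation follows \cite{CC,MWX}; we include it because we need a rate. We
use the bound
\[
\sum_{l+m=k}\jb l^{-\alpha_1}\jb m^{-\alpha_2}
\lesssim\jb k^{3-\alpha_1-\alpha_2},\qquad\alpha_1+\alpha_2>3 .
\]
It holds if $\alpha_1,\alpha_2<3$, and also if the sum is restricted to
$\jb l\asymp\jb m$; see \cite[Section 4]{MWX}. The symbol $\theta(l,m)$ of
$\circ$ takes values in $[0,1]$, is supported on $\jb l\asymp\jb m$, and
satisfies $|\theta(k+m,-m)-1|\lesssim|k|/\jb m$. We first prove that, uniformly
in $N$ and up to logarithmic factors,
\begin{equation}\label{eq:fourier}
\E|\hat X(t,k)|^2\lesssim\jb k^{-3-2\alpha}.
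\end{equation}

For $Z$, $W$ and $H$, the bounds $\jb k^{-2}$, $\jb k^{-1}$ and $\jb k^{-5}$
are immediate. For $Y$, a Wick product of the modes $k_1,k_2,k_3$ has time
correlation $e^{-\lambda|t|}$ with $\lambda=\sum_i\jb{k_i}^2$. The
corresponding spectral density is $O(1/\lambda)$, and
$1/\lambda\le\prod_i\jb{k_i}^{-2/3}$. Hence
\[
\E|\hat Y(t,k)|^2\lesssim\jb k^{-2}\sum_{k_1+k_2+k_3=k}\prod_i\jb{k_i}^{-8/3}
\lesssim\jb k^{-4}.
\]
For the increment $\hat Y(t,k)-\hat Y(s,k)$ the same argument gives an extra
factor $\min(1,\jb k^2|t-s|)\le\jb k^{1/2}|t-s|^{1/4}$.

We expand the four resonant products by Wick's formula. The term without
contractions has second moment at most a constant times the convolution, over
$\jb l\asymp\jb m$, of the bounds for the two factors. This is $\jb k^{-2}$ for
$Y\circ W$ and $\jb k^{-3}$ in the other three cases.

In a term with one contraction, let $m$ be the contracted frequency. Let $p$
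and $p'$ be the total frequencies of the uncontracted modes in the two factors,
so that $p+p'=k$ and $\jb{p+m}\asymp\jb{p'-m}$. In all four cases the absolute
value of the kernel, integrated in time and summed over such $m$, is at most
\[
C\sum_m\jb m^{-2}\big(\jb{p+m}^2+\jb m^2\big)^{-1}
\lesssim(\jb p+\jb{p'})^{-1}.
\]
The second moment is therefore at most
$C\sum_{p+p'=k}\omega(p)\omega'(p')(\jb p+\jb{p'})^{-2}$. Here $\omega(p)$ is
$1_{\{p=0\}}$, $\jb p^{-2}$ or $\jb p^{-1}$ when the first factor has zero, one
or two uncontracted modes, and $\omega'$ is defined likewise. This is again
$O(\jb k^{-2})$ for $Y\circ W$ and $O(\jb k^{-3})$ otherwise.

The term with two contractions equals $b_N$ for $H\circ W$. For
$\nabla H\circ\nabla H$ it equals $\E|\nabla H|^2=b_N-\E H^2$, by stationarity,
and $\E H^2$ is bounded. For $Y\circ W-3b_NZ$, its $k$-th coefficient is
\[
\sum_{m_1,m_2}\frac{6\sigma^2}{\jb{m_1}^2\jb{m_2}^2}
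\int_0^\infty e^{-sM^2}\Big[\theta(k+m,-m)e^{-s\jb{k+m}^2}\hat Z_k(t-s)
-e^{-s\jb m^2}\hat Z_k(t)\Big]ds,
\]
where $m=m_1+m_2$ and $M^2=\jb{m_1}^2+\jb{m_2}^2$. The integral has $L^2$ norm
at most $C\jb k^{-1}M^{-2}\min(1,\jb k/\jb m)$. Indeed, for $\jb m\ge\jb k$ we
use the bound on $\theta-1$ together with
$|\jb{k+m}^2-\jb m^2|\lesssim\jb k\jb m$ and
$\|\hat Z_k(t-s)-\hat Z_k(t)\|_2\lesssim\sqrt s$. The whole sum thus has $L^2$
norm at most
\[
C\jb k^{-1}\sum_m\jb m^{-3}\min(1,\jb k/\jb m)\lesssim\jb k^{-1}\log(1+\jb k).
\]
This proves \eqref{eq:fourier}.

Each term above is a sum over frequencies $k_i$ of modes of $Z$, contracted or
not, restricted to $\max_i|k_i|\le N$. In $\Xi_{2N}-\Xi_N$ the restriction is
$N<\max_i|k_i|\le2N$. The indicator of this set is at most
$N^{-\nu}\prod_i\jb{k_i}^\nu$. Our bounds were obtained term by term, by sums
of nonnegative quantities. So they apply to the difference, with a factor
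$N^{-\nu}$ in $L^2$, once each covariance $\jb{k_i}^{-2}$ is replaced by
$\jb{k_i}^{-2+2\nu}$. All the conditions on exponents that we used are strict.
For small $\nu$, the second moment of the difference is therefore
$O(N^{-2\nu}\jb k^{-3-2\alpha+C\nu})$. Distinct Fourier modes are uncorrelated.
Taking $C\nu\le\kappa$ and summing over $k$ gives \eqref{eq:rate} for both
kinds of functional.

\emph{Step 2: the time discretization.} By Kolmogorov's criterion,
$\sup_{[-N,1]}\|Z^j-Z_N\|_\infty$ has $L^p$ norm at most $C_pN^{C-m_0/4}$, with
$C$ independent of $m_0$. All components contain only modes $|k|\le5N$, so
their spatial norms are comparable up to factors $N^C$. The time derivative of
$Y$ is given by its equation. The stationary values of $H$ and $Y$ at time $-N$
have $L^p$ norms $O(N^C)$, and are damped by $e^{-(N-1)}$ on $[-1,1]$. By
H\"older's inequality, $\|\Xi^j-\Xi_N\|$ has $L^2$ norm
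$O(N^{C-m_0/4}+N^Ce^{-N})$. This is $O(1/N)$ for large $m_0$.

\emph{Step 3: admissibility.} List the real Gaussian coordinates that determine
$Z^1$, then the new ones needed for $Z^2$, and so on. The Gram--Schmidt process
turns this list into $g$. The covariances are explicit, so a Cholesky
factorization expresses $Z^j$ through the first $2^{Cj}$ entries of $g$ in
$2^{Cj}$ operations. Put $\delta=\nu/2$, and let $\cP_j$ consist of all the
polynomials $2^{2\delta j}\ell(\Xi^j-\Xi^{j-1})$. They have degree at most
five, and bounded $L^2$ norm by Steps 1 and 2. They vanish for blocks $i>j+C$.
Their coefficients are sums of $2^{Cj}$ products of integrals of polynomials
times exponentials, and can be computed exactly. As elements of $L^2$ they are
$7/8$-H\"older in $(s,t,x)$ with constant $2^{Cj}$, because $\Xi^j$ is
Lipschitz in $(t,x)$. A grid in $(s,t,x)$ of mesh $2^{-C(j+r)}$ gives the list
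required by Definition \ref{def:adm}.
\end{proof}

For the last proof we use the following standard facts
\cite{BCDbook,GIP,CC,MW}. In each of them the map in question is bounded.
\begin{enumerate}
\item[(F1)] The paraproduct $\prec$ maps $L^\infty\times\cC^{\alpha'}$ to
$\cC^{\alpha'}$, and $\cC^\alpha\times\cC^{\alpha'}$ to $\cC^{\alpha+\alpha'}$
if $\alpha<0$. The product $\circ$ maps $\cC^\alpha\times\cC^{\alpha'}$ to
$\cC^{\alpha+\alpha'}$ if $\alpha+\alpha'>0$.
\item[(F2)] The commutator $(f\prec h)\circ k-f(h\circ k)$ maps
$\cC^\alpha\times\cC^{\alpha'}\times\cC^{\alpha''}$ to
$\cC^{\alpha+\alpha'+\alpha''}$ if $0<\alpha<1$ and
$\alpha'+\alpha''<0<\alpha+\alpha'+\alpha''$.
\item[(F3)] If $F$ is bounded and smooth with bounded derivatives, and
$0<\alpha<1$, then $f\mapsto F(f)-F'(f)\prec f$ maps the ball of radius $R$ in
$\cC^\alpha$ to $\cC^{2\alpha}$, with size and Lipschitz constant $O(R^2)$.
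\item[(F4)] For $\vartheta\ge0$ and $0<t\le2$, the operator $e^{t\Delta}$ maps
$\cC^\alpha$ to $\cC^{\alpha+\vartheta}$. If $0<\alpha<1$, the commutator
$e^{t\Delta}(f\prec h)-f\prec e^{t\Delta}h$ maps
$\cC^\alpha\times\cC^{\alpha'}$ to $\cC^{\alpha+\alpha'+\vartheta}$. Both have
norm $O(t^{-\vartheta/2})$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lm:normal}]
Choose $n$, depending only on $R$ and with $2^n\lesssim R^2$, such that
$\tilde H=\Delta_{>n}H$ satisfies $|\tilde H|\le1$. Then
$(\partial_t-\Delta)\tilde H=W+G$, where $G=-H-\Delta_{\le n}(W-H)$. Put
$E=e^{3\tilde H}$. The functions $G$ and $E^{\pm1}$ are controlled in
$\cC^{1-\kappa}$. By the chain rule, \eqref{eq:phi} is equivalent to the
following equation for $\tilde v=E(\phi+Y)$:
\begin{align*}
(\partial_t-\Delta)\tilde v={}&-6\nabla\tilde H\cdot\nabla\tilde v
+\big[9(|\nabla\tilde H|^2-b)+3G+\mu-1\big]\tilde v+3EYW+9bE(Y-Z)\\
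&+\mu E(Z-Y)-3EZ(E^{-1}\tilde v-Y)^2-E(E^{-1}\tilde v-Y)^3+Er .
\end{align*}

Put $f=EY$ and $X(t)=3\int_{-1}^te^{(t-s)\Delta}(f\prec W)(s)\,ds$. We claim
that $X-3f\prec H$ is controlled in $\cC^{9/8}$. On $[-1,1]$, the function $f$
is bounded in $\cC^{1/2-\kappa}$ and is $1/8$-H\"older in time with values in
$L^\infty$. For $Y$ this is part of the norm, and for $H$ it follows from
$\cL H=W$. Replace $f(s)$ by $f(t)$ in the integral, and then commute the
semigroup with the paraproduct. By (F1) and (F4), the two errors have
$\cC^{9/8}$ norms at most $R^C(t-s)^{-15/16-\kappa/2}$ and
$R^C(t-s)^{-13/16-\kappa}$. Both are integrable. Finally,
\[
\int_{-1}^te^{(t-s)\Delta}W(s)\,ds-H(t)
=-e^{(t+1)\Delta}H(-1)+\int_{-1}^te^{(t-s)\Delta}H(s)\,ds
\]
is controlled in $\cC^2$, since $t\ge0$. These estimates are bilinear in $f$
and $(W,H)$, so they give the Lipschitz bound too. This proves the claim. In
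particular, $X$ is controlled in $\cC^{1-\kappa}$.

Set $v=\tilde v-X$, $S=EY-X$ and $\beta=-6\nabla\tilde H$. Then $v$ solves an
equation of the form \eqref{eq:v}, and it remains to check the coefficients.
Since $H-\tilde H$ is controlled in $\cC^2$, (F1) shows that
$\tilde H\circ W-b$, $\nabla H\circ\nabla\tilde H-b$ and
$|\nabla\tilde H|^2-b$ are controlled in $\cC^{-2\kappa}$. The products $ZY$
and $ZY^2$ are controlled in $\cC^{-3/5}$. For the second of these, write
$Y^2=2Y\prec Y+Y\circ Y$ and use (F2). Multiplication by $E^{\pm1}$ or by $X$
preserves control in $\cC^{-3/5}$. This accounts for every term except
\[
T=-6\nabla\tilde H\cdot\nabla X+3\,W\prec f+3\,f\circ W+9bE(Y-Z).
\]

Write $\equiv$ for equality up to a term controlled in $\cC^{-3/5}$. By (F1),
$W\prec f\equiv0$. By (F3) and (F2), $E\circ W-3bE$ is controlled in
$\cC^{-2\kappa}$. Decomposing $f=E\prec Y+Y\prec E+E\circ Y$ and using (F2), we
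get
\[
f\circ W\equiv E(Y\circ W)+Y(E\circ W)\equiv3bEZ+3bEY .
\]
By the claim and (F1), $\nabla X-3f\prec\nabla H$ is controlled in
$\cC^{1/8}$. So (F1) and (F2) give
\[
\nabla\tilde H\cdot\nabla X\equiv3f\,(\nabla H\circ\nabla\tilde H)\equiv3bEY .
\]
Therefore $T\equiv-18bEY+9bE(Z+Y)+9bE(Y-Z)=0$.
\end{proof}

\end{document}
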